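# Pivot columns and the structure of spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson and Price proved that the universal C\*-algebra of a spin system in characteristic $p$ is the tensor product of a commutative algebra and a matrix or UHF algebra. They also classified irreducible spin systems up to approximate unitary equivalence. We give a short proof of both results that uses no symplectic basis and no recursive construction. The pivot columns of the upper-left corners of the commutation matrix select increasing sets of the given generators, and each of these sets generates a full matrix algebra. Every remaining generator is a central unitary times a word in the selected ones.

## 1. The theorems

Fix a prime $p$, and put $\mathbb F=\mathbb Z/p\mathbb Z$ and $\zeta=e^{2\pi i/p}$. Let $C=(c_{ij})_{i,j\ge1}$ be a matrix over $\mathbb F$ with $c_{ij}=-c_{ji}$ and $c_{ii}=0$. A *spin system* is a sequence of unitaries satisfying

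$$U_i^p=1,\qquad U_iU_j=\zeta^{c_{ij}}U_jU_i .$$

Let $A=C^*(u_1,u_2,\dots)$ be the universal C\*-algebra for these relations. Spin systems $U$ on Hilbert space correspond to unital representations $\pi$ of $A$ by $U_i=\pi(u_i)$.

Let $\Gamma$ be the space of finitely supported sequences over $\mathbb F$, with standard basis $e_1,e_2,\dots$. For $x\in\Gamma$ put $w_x=u_1^{x_1}u_2^{x_2}\cdots$. Set

$$K=\{x\in\Gamma:Cx=0\},\qquad d=\dim K,\qquad \operatorname{rank}C=\dim C\Gamma .$$

Then $K$ and $\operatorname{rank}C$ are the kernel and rank of the form $\omega(x,y)=y\cdot Cx$ used in [AP].

**Theorem 1** ([AP, Theorem B]). *The rank of $C$ is $2r$ for some $r\in\{0,1,\dots,\infty\}$, and*

$$A\cong C(X)\otimes B .$$

*Here $X$ is a product of $d$ discrete $p$-point spaces, so it is compact, metrizable and totally disconnected. The algebra $B$ is $M_{p^r}(\mathbb C)$ if $r<\infty$, and is UHF of type $p^\infty$ if $r=\infty$.*

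*The centre of $A$ is $C(X)\otimes1$, and it is the closed linear span of $\{w_x:x\in K\}$. The algebra $A$ is simple if and only if its centre is trivial, if and only if $K=0$.*

For spin systems on Hilbert spaces, write $U\sim U'$ if there are unitaries $W_n$ with $\|W_nU_kW_n^*-U'_k\|\to0$ for every $k$. If $U$ is irreducible and $x\in K$, the central word $w_x$ acts as a scalar $f_U(x)$. The function $f_U:K\to\mathbb T$ is the *standard invariant* of $U$. For $\gamma\in\mathbb F^{\mathbb N}$, put $U^\gamma=(\zeta^{\gamma_k}U_k)_{k\ge1}$.

**Theorem 2** ([AP, Proposition 4.1 and Theorem C], where $p=2$ and $r=\infty$). *Let $U,U'$ be irreducible spin systems, with representations $\pi,\pi'$.*

**(a)** *$C^*(U_1,U_2,\dots)\cong B$.*

**(b)** *The following are equivalent:*

- (i) *$U\sim U'$;*
- (ii) *$\ker\pi=\ker\pi'$;*
- (iii) *$f_U=f_{U'}$;*
- (iv) *for each $m$ there is a unitary $W$ with $WU_kW^*=U'_k$ for all $k\le m$.*

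**(c)** *Every irreducible spin system is equivalent to some $U^\gamma$. Moreover, $U^\gamma\sim U^{\gamma'}$ if and only if $\gamma\cdot x=\gamma'\cdot x$ for all $x\in K$. There are exactly $p^d$ equivalence classes if $d<\infty$, and $2^{\aleph_0}$ otherwise.*

## 2. Earlier proofs and what is new

Arveson and Price construct a symplectic basis for a complement of $K$. They turn it into a new system of generators consisting of Weyl pairs, identify the algebra of each pair, and prove a tensor product lemma. Their classification also uses multiplicity theory and a functional equation for $f_U$.

Symplectic bases in countable dimension are classical (see Kaplansky [Ka]), and their construction can be shortened by symplectic Gram–Schmidt. This gives the shortest earlier route to the full theorems that I know. It still requires an infinite recursion that rewrites the generators, followed by the other steps just listed.

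For $p=2$, Farah [F, §2] reduces finite systems to normal form by inductive changes of generators. When $K=0$, a second induction enlarges any finite set of generators to one that generates a full matrix algebra. He states the tensor decomposition for countable systems as a corollary.

Finite systems with $p=2$ were treated by Gastineau-Hills [GH] and Khovanova [Kh]. The argument in [Kh, §§3, 5] avoids normal forms. It deletes generators that occur in central words, one at a time, and then applies Wedderburn's theorem. Simplicity in the nondegenerate case goes back to Slawny [S].

**The contribution here is the proof.** The new step is to use the pivot columns of all finite corners of $C$ simultaneously. This carries the finite argument, as in [Kh], directly to infinite systems, and it gives two simplifications.

1. The matrix algebras that exhaust $B$ are specified outright, by subsets of the original generators. Lemma 1 replaces the symplectic basis theorem, and likewise both inductions in [F]. No Weyl pairs are needed.
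2. One identity, (3) below, gives both the injectivity of the tensor decomposition and the classification. The tensor product lemma, the multiplicity lemma involving compact operators, and the functional equation are not needed.

The proof gives Theorem 2 for every prime and every rank, with an explicit representative of each class.

The matrix facts behind Lemma 1 are known for finite matrices. The statement about principal submatrices is standard (see [W, §2.2]), and the nesting of pivots is implicit in the rank profile matrix of Dumas, Pernet and Sultan [DPS]. Both are proved below.

Besides the Stone–Weierstrass theorem and the identification $C(X)\otimes B=C(X,B)$, we use the following textbook facts [M].

- **(F1)** A finite-dimensional C\*-algebra with one-dimensional centre is a full matrix algebra $M_q(\mathbb C)$. A unital representation of $M_q(\mathbb C)$ is a multiple of the one on $\mathbb C^q$. It is therefore determined up to unitary equivalence by the dimension of its Hilbert space.
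- **(F2)** Irreducible representations separate the elements of a C\*-algebra and send central elements to scalars. In particular, a simple unital C\*-algebra has trivial centre.

A UHF algebra of type $p^\infty$ is the closure of an increasing union of unital subalgebras $M_{p^{r_n}}(\mathbb C)$ with $r_n\to\infty$. For $p=2$ it is the CAR algebra.

## 3. Proof of Theorem 1

The algebra $A$ is nonzero, because

$$U_i\delta_x=\zeta^{\sum_{j<i}c_{ij}x_j}\,\delta_{x+e_i}$$

defines a spin system on $\ell^2(\Gamma)$. The defining relations give

$$w_xw_y\in\mathbb T\,w_{x+y},\qquad w_x^*\in\mathbb T\,w_{-x},\qquad u_iw_xu_i^*=\zeta^{(Cx)_i}w_x .\tag{1}$$

In particular, $w_x^p$ is always a scalar, and $w_x$ is central when $x\in K$.

### Pivots

Call $k$ a *pivot* of a matrix if column $k$ is not a linear combination of the columns to its left. The pivot columns form a basis of the column space. Let $P$ be the set of pivots of $C$. Let $P_n$ be the set of pivots of the corner $C_n=(c_{ij})_{i,j\le n}$.

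**Lemma 1.** *The sets $P_n$ increase, and their union is $P$. Each matrix $(c_{ij})_{i,j\in P_n}$ has zero kernel.*

*Proof.* Fix $k$ and consider the equations

$$c_{ik}=\sum_{j<k}c_{ij}t_j\qquad(i=1,2,\dots)$$

for $t\in\mathbb F^{k-1}$. For $n\ge k$, we have $k\in P_n$ exactly when the first $n$ equations have no common solution. We have $k\in P$ exactly when the whole system has none. The solution sets are finite and decrease with $n$, which proves the first assertion.

Now suppose that $x\in\mathbb F^n$ is supported on $P_n$ and that $(C_nx)_i=0$ for all $i\in P_n$. By skew-symmetry, the rows indexed by $P_n$ span the row space of $C_n$, so $C_nx=0$. The pivot columns are independent, so $x=0$. ∎

### The pivot generators

Put

$$B_n=C^*(1,\,u_i:i\in P_n),\qquad B=C^*(1,\,u_i:i\in P).$$

**Lemma 2.** *The number $|P_n|$ is even, say $2r_n$, and $B_n\cong M_{p^{r_n}}(\mathbb C)$.*

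*Proof.* By (1), the words $w_x$ with $x$ supported on $P_n$ span $B_n$. They are joint eigenvectors of the maps $a\mapsto u_iau_i^*$ for $i\in P_n$, with eigenvalues $\zeta^{(Cx)_i}$. By Lemma 1, distinct $x$ give distinct lists of eigenvalues. Hence these words are linearly independent, and only the multiples of $w_0=1$ are fixed by all the maps.

Thus $B_n$ has dimension $p^{|P_n|}$ and trivial centre. By (F1), $B_n\cong M_q(\mathbb C)$ with $q^2=p^{|P_n|}$. ∎

By Lemma 1, $B$ is the closure of the increasing union of the $B_n$, and $2r_n$ increases to $|P|=\operatorname{rank}C$. So the rank and the algebra $B$ are as stated in Theorem 1. Also $B$ is simple, since any nonzero quotient map is isometric on each $B_n$ and hence on $B$.

### The other generators

For each $k$, let $y_k\in\Gamma$ be the unique vector supported on $P$ with $Cy_k=Ce_k$. Choose $v_k\in\mathbb T\,w_{y_k}\subset B$ with $v_k^p=1$, taking $v_k=u_k$ when $k\in P$. The unitary $z_k=u_kv_k^*$ is a scalar multiple of $w_{e_k-y_k}$, so it is central. Thus

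$$u_k=z_kv_k,\qquad z_k^p=1,\qquad z_k=1\ \text{ for }k\in P.\tag{2}$$

Since the $z_k$ are central, the $v_k$ satisfy the same commutation relations as the $u_k$.

Let $D=\mathbb N\setminus P$. Since the pivot columns form a basis, every finitely supported vector on $D$ extends uniquely to an element of $K$. Hence $|D|=d$, and

$$X=\{s\in\mathbb T^{\mathbb N}: s_k^p=1\text{ for all }k,\ \ s_k=1\text{ for }k\in P\}$$

is a product of $d$ discrete $p$-point spaces.

The functions $s\mapsto s_kv_k$ form a spin system in $C(X,B)$. By universality there is a unital \*-homomorphism

$$\Phi:A\to C(X,B),\qquad \Phi(u_k)(s)=s_kv_k .$$

*The map $\Phi$ is onto.* It sends each $b\in B$ to the constant function $b$, because it does so on the generators of $B$. Consequently $\Phi(z_k)(s)=s_k1$. The coordinate functions generate $C(X)$ by Stone–Weierstrass, so the range contains both $C(X)\otimes1$ and $1\otimes B$.

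*The map $\Phi$ is injective.* Let $\pi$ be an irreducible representation of $A$. By (F2) and (2), there is a unique $s\in X$ with $\pi(z_k)=s_k1$ for all $k$. We call $s$ the *parameter* of $\pi$. Then

$$\pi(u_k)=s_k\,\pi(v_k)\qquad(k\ge1).\tag{3}$$

This says that $\pi(a)=\pi\big(\Phi(a)(s)\big)$ when $a$ is a generator, and hence for all $a\in A$. So every irreducible representation vanishes on $\ker\Phi$, and $\ker\Phi=0$ by (F2).

*The centre.* Since $B$ has trivial centre, the centre of $C(X,B)$ is $C(X)\otimes1$. So the centre of $A$ is generated by the $z_k$. By (1), the closed span of $\{w_x:x\in K\}$ is a central C\*-subalgebra containing every $z_k$. It is therefore the whole centre.

Finally, if $A$ is simple then its centre is trivial. If the centre is trivial then $X$ is a point, so $K=0$. If $K=0$ then $A\cong B$ is simple. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

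**(a)** By (3), $\pi(A)=\pi(B)$. This algebra is isomorphic to $B$, because $B$ is simple.

It follows that all irreducible spin systems act on Hilbert spaces of the same dimension. If $r<\infty$, the dimension is $p^r$ by (F1). If $r=\infty$, the space is infinite-dimensional because $\pi(B)$ is, and it is separable because $A$ is separable and $\pi$ is cyclic.

**(b)** Let $s,s'$ be the parameters of $\pi,\pi'$. We prove

$$\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow (s=s')\Rightarrow\text{(iv)}\Rightarrow\text{(i)}.$$

If (i) holds, then $W_n\pi(a)W_n^*\to\pi'(a)$ in norm for all \*-polynomials $a$ in the generators, and hence for all $a\in A$. Thus $\|\pi(a)\|=\|\pi'(a)\|$, which gives (ii). Applying (ii) to $w_x-f_U(x)1$, for $x\in K$, gives (iii). Condition (iii) gives $s=s'$, because $z_k$ is a scalar multiple of $w_{e_k-y_k}$ and $e_k-y_k\in K$.

Suppose $s=s'$, and fix $m$. By Lemma 1, some $B_n$ contains $v_1,\dots,v_m$. By Lemma 2 and (F1), there is a unitary $W$ with $W\pi(b)W^*=\pi'(b)$ for all $b\in B_n$. Then (3) gives

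$$WU_kW^*=s_k\,\pi'(v_k)=U'_k\qquad(k\le m).$$

This is (iv), which plainly implies (i).

**(c)** Each $U^\gamma$ is an irreducible spin system. Its representation $\pi^\gamma$ satisfies $\pi^\gamma(w_x)=\zeta^{\gamma\cdot x}\pi(w_x)$. The criterion for $U^\gamma\sim U^{\gamma'}$ is therefore just (iii).

If $\gamma$ is supported on $D$, then $\pi^\gamma=\pi$ on $B$, so $\pi^\gamma$ has parameter $(\zeta^{\gamma_k}s_k)_k$. As $\gamma$ runs through $\mathbb F^D$, this parameter takes each value in $X$ exactly once. The proof of (b) shows that the parameter is a complete invariant. Hence the systems $U^\gamma$ with $\gamma\in\mathbb F^D$ represent each class exactly once.

An irreducible $U$ exists because $A\ne0$. So the number of classes is $|X|$, which is $p^d$ if $d<\infty$ and $2^{\aleph_0}$ otherwise. ∎

## 5. Two remarks

**The nondegenerate case.** If $K=0$, then $P=\mathbb N$ and $v_k=u_k$. Thus (3) holds with $s_k=1$ in every representation. The proof of (iv) then shows that any two spin systems on Hilbert spaces of the same dimension are equivalent, whether or not they are irreducible. This recovers the closing corollary and remark of [AP].

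**Why the pivots are computed in the corners.** The set $P_n$ can be smaller than $P\cap\{1,\dots,n\}$. Take $p=2$, and let $c_{ij}=1$ exactly when $\{i,j\}$ is one of the pairs

$$\{1,3\},\ \{2,5\},\ \{4,7\},\ \{6,9\},\ \dots$$

Then $P=\mathbb N$ and $A$ is the CAR algebra. Yet every $C_n$ has a zero column, so none of the algebras $C^*(u_1,\dots,u_n)$ is a full matrix algebra. Here $P_n$ consists of the indices $k\le n$ whose partner is also at most $n$.
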